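# Smooth normal forms of 3-dimensional Poisson structures

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** *Dufour and Zhitomirskii found a formal normal form for families of Poisson structures on $\mathbb R^3$ with nonzero 1-jet. We prove that it is attained by $C^\infty$ changes of coordinates, with no flat remainder, for all the linear parts they allow except two: $e(1,1)$ and the Heisenberg algebra. For both exceptions we give counterexamples, and for $e(1,1)$ a necessary and sufficient condition. The Appendix treats integrable 1-forms and vector fields on a plane.*

## 1. Introduction and main results

A Poisson structure $P$ on $\mathbb R^3$ is encoded by the 1-form
$$\omega=i_P(dx\wedge dy\wedge dz)=\{x,y\}\,dz+\{y,z\}\,dx+\{z,x\}\,dy,$$
and the Jacobi identity reads $\omega\wedge d\omega=0$. A change of coordinates multiplies $\omega$ by the Jacobian. We write $\omega\sim\omega'$ if two forms differ by a nonvanishing factor.

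We study germs of $C^\infty$ families $P_\epsilon$, $\epsilon\in(\mathbb R^l,0)$, with $P_0(0)=0$. Individual structures are the case $l=0$. Equivalence means conjugacy by a smooth family of local diffeomorphisms $\phi_\epsilon$ with $\phi_0(0)=0$. The parameter is usually omitted from the notation.

The 1-jet of $P_0$ is a Lie algebra. We always assume that it is nonzero and not isomorphic to
$$\{x,y\}=0,\quad \{y,z\}=y,\quad \{z,x\}=-x. \tag{1.1}$$
In the terminology of [DZ1], the singularity is of type $V$ if $d\omega_0(0)\ne0$. Otherwise $j^1_0\omega_0=dq$ for a quadratic form $q$, and there are five types:

| $\pm q$ | type | Lie algebra |
|---|---|---|
| $z^2+x^2+y^2$ | $so(3)$ | $so(3)$ |
| $z^2+x^2-y^2$ | $sl(2)$ | $sl(2,\mathbb R)$ |
| $z^2+x^2$ | $A^+$ | $e(2)$ |
| $z^2-x^2$ | $A^-$ | $e(1,1)$ |
| $z^2$ | $N$ | Heisenberg |

The main theorem of [DZ1] brings every such family, by *formal* changes of coordinates, to the form
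$$\{x,y\}=z,\quad \{y,z\}=f_x+zg_x,\quad \{z,x\}=f_y+zg_y,\qquad df\wedge dg=0, \tag{1.2}$$
where $f,g$ depend only on $x,y,\epsilon$. In other words, $\omega=z\,dz+df+z\,dg$.

The existence of analytic and smooth versions was left open in [DZ2, section 3]. Loray [Lo] proved the analytic version for $\omega$ up to a factor. Analytic normal forms of the same kind for planar vector fields and their unfoldings are in [SZ], [Lo] and [Hu]. In the smooth category, individual $so(3)$ singularities are linearizable [Co], and individual $V$ singularities of finite multiplicity have polynomial models [DZ1]. On the other hand, the classical normal forms for unfoldings of saddle-nodes are only finitely smooth [IY], and $sl(2)$ has nontrivial flat deformations [We], [MZ].

Call a family *reducible* if it is $C^\infty$ equivalent to a family (1.2) with smooth $f$ and $g$. Our main result is the following.

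**Theorem 1.1.** *Every family of type $V$, $so(3)$, $sl(2)$ or $A^+$ is reducible.*

There is no assumption on the higher order terms, on the singular set, or on the number of parameters. For instance, the theorem applies to the nonlinearizable structures of [We] and to unfoldings of saddle-nodes of infinite multiplicity.

For the two remaining types consider the following condition, which is clearly necessary for reducibility.

**(F)** *In some coordinates $\omega\sim z\,dz+U\,dx+V\,dy$, and the restriction of $\omega$ to the surface $z=0$ is $\sim df$ for a smooth family of functions $f$.*

**Theorem 1.2.** *A family of type $A^-$ is reducible if and only if it satisfies (F). This is the case for every individual structure of type $A^-$ with an isolated singular point.*

**Theorem 1.3.** *a) Condition (F) fails for some individual structures of type $A^-$, for some individual structures of type $N$, and for some generic 1-parameter unfoldings of a generic $A^-$ singularity (in the sense of [DZ1]).*

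*b) There is a 1-parameter family of type $N$ which satisfies (F) and is not reducible.*

Thus the theorem of Dufour and Zhitomirskii holds in the $C^\infty$ category for a given linear part exactly when that linear part is neither $e(1,1)$ nor the Heisenberg algebra. We do not have a criterion for reducibility within type $N$. The obstruction in part b) is that reducibility forces a certain transition map to be real analytic.

From [Lo] we borrow the idea of extending the foliation over whole complex $z$-lines, where it becomes rational. Smooth data cannot be complexified, so we use almost analytic extensions, as in Nirenberg's proof of the Malgrange preparation theorem [Ni]. The new point is the construction of a conformal structure on the $z$-lines which is invariant under the extended foliation and standard to infinite order along the real axis.

Theorem 1.1 is proved in sections 2 and 3, Theorem 1.2 in section 4, and Theorem 1.3 in section 5. The construction of the conformal structure is postponed to section 6.

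## 2. $V$ singularities

### 2.1. Prepared forms

We begin with conventions used throughout the paper. A form
$$\omega=z\,dz+U\,dx+V\,dy \tag{2.1}$$
will be called *prepared*. If $\partial_z\{x,y\}(0)\neq0$, the form of $P$ becomes prepared after a shift of $z$ by a function of $(x,y,\epsilon)$ and division by a nonvanishing function. The integrability of (2.1) means that
$$z(V_x-U_y)=UV_z-VU_z. \tag{2.2}$$
The vector field
$$X=z\partial_x-U\partial_z$$
then satisfies $\omega(X)=0$ and $\mathcal L_X\omega=-U_z\omega$.

"Affine" always means affine in $z$. If $U$ and $V$ are affine, the right side of (2.2) does not depend on $z$. Both sides then vanish, and $\omega=z\,dz+df+z\,dg$ with $df\wedge dg=0$.

A *vertical change* replaces $z$ by its product with a nonvanishing function and keeps the other coordinates. After such a change we divide $\omega$ by a nonvanishing function so that it is prepared again. This multiplies $U|_{z=0}$ and $V|_{z=0}$ by a common positive function, and preserves the property $V=O(z^2)$.

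For a smooth function $E$, the *rectification of $E$* is the vertical change, equal to the identity on $y=0$, which turns $\partial_y-zE\partial_z$ into $\partial_y$. It is the identity for those $\epsilon$ for which $E\equiv0$. It gives $V\equiv 0$ for those $\epsilon$ for which $V=z^2E$.

Let $\sum a_n\xi^n$ be a formal series in one or several variables $\xi$, whose coefficients are smooth functions of the remaining variables on a fixed compact neighbourhood. Its *Borel sum* is the smooth function $\sum a_n\xi^n\chi(\xi/r_n)$, where $\chi$ is a cutoff function and $r_n\to0$ fast enough. It has the given Taylor series, and it vanishes identically for each value of the parameters for which the series does.

### 2.2. Reduction on a plane

The next two propositions are proved in section 6. In both, $\lambda$ denotes any number of parameters.

**Proposition 2.1.** *Let $\omega=z\,dz+U\,dx$, where $U=A(x,\lambda)+zB(x,\lambda)+z^2R(x,z,\lambda)$.*

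*a) If $xA\ge0$, there is a vertical change, equal to the identity on $x=0$, which makes $U$ affine. If the inequality is assumed only for $x\ge0$, the conclusion holds for $x\ge0$.*

*b) If $B(0,0)\ne0$, there is a vertical change which makes $U$ affine.*

**Proposition 2.2.** *Let $X=z\partial_x-(A+zB)\partial_z$ with $xA\ge0$. For every smooth $m(x,z,\lambda)$ there is a smooth $u$ such that $m-Xu$ does not depend on $z$.*

**Proof of Theorem 1.1 for type $V$.** By the Kupka phenomenon ([Ku], [DZ1, Proposition 2.2]), the family is equivalent to $\partial_y\wedge v_\epsilon$, where $v_\epsilon$ is a family of vector fields on the $(x,z)$ plane and the linear part of $v_0$ has nonzero trace. This linear part is not scalar, since (1.1) is excluded. So we may assume that $\partial_z$ is not an eigenvector.

Then $\omega$ can be prepared, it does not involve $y$, and $B(0,0)\neq0$. By Proposition 2.1 b) we may assume that $P=P^0/m$, where $P^0$ has the form (1.2) with $f,g$ independent of $y$, and $m=m(x,z,\epsilon)\neq0$. Replacing $y$ by $my$ removes the factor. ∎

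## 3. $so(3)$, $sl(2)$ and $A^+$ singularities

In these cases $\pm q=(x^2+z^2)/2+cy^2$ in suitable linear coordinates. After preparing $\omega$ and shifting $x$ by a function of $(y,\epsilon)$, we have
$$U(0,y,0)\equiv0,\qquad j_0^1U=x\ \text{ for }\epsilon=0. \tag{3.1}$$
In particular $xU(x,y,0)\ge0$. We need three lemmas.

**Lemma 3.1.** *If (2.2) and (3.1) hold, there is a vertical change after which $V(0,y,z)$ does not depend on $z$.*

**Lemma 3.2.** *Let $U=A+zB$ and $V$ be smooth for $|z|\le r$ and $(x,y,\epsilon)$ in a compact neighbourhood of the origin in $\{x\ge0\}$, and let $A\ge0$. There is $T>0$ with the following property. Fix $(y,\epsilon)$ and $x_1\le T$. If (2.2) holds for $0\le x\le x_1$, $|z|\le r$, and $V$ is affine at $x=0$, then $V$ is affine for $0\le x\le x_1$, $|z|\le r/2$.*

**Lemma 3.3.** *Let $P^0$ be a family (1.2) vanishing at the origin for $\epsilon=0$, let $X=z\partial_x-(f_x+zg_x)\partial_z$, and let $m(0)\neq0$. If $m-Xu$ is independent of $z$ for some smooth $u$, then $P^0/m$ is reducible.*

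**End of the proof of Theorem 1.1.** Apply Lemma 3.1, and then Proposition 2.1 a) with $\lambda=(y,\epsilon)$. Now $U$ is affine. The second change is the identity on $x=0$, so $V$ is still affine there. Lemma 3.2, applied also after the reflection $x\mapsto-x$, shows that $V$ is affine everywhere near the origin. Hence $P=P^0/m$ with $P^0$ of the form (1.2). Proposition 2.2 and Lemma 3.3 remove the factor $m$. ∎

**Proof of Lemma 3.1.** In the coordinates $x=r\sin\theta$, $z=r\cos\theta$, with $r$ of either sign, the field $X$ is smooth and $X\theta>0$ near $r=y=\epsilon=0$. Following its trajectories from $\theta=0$ to $\theta=\pi$, we get a smooth map
$$h:(y,z)\mapsto(y,h_y(z)),\qquad h_y(0)=0,\quad h_y'(0)<0,$$
of the plane $x=0$. From now on we work in this plane. Since $\omega(X)=0$ and $\mathcal L_X\omega=-U_z\omega$, the map $h$ preserves $z\,dz+V\,dy$ up to a factor. So it preserves the field $\delta=\partial_y-(V/z)\partial_z$ on $z\neq0$.

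Fix an interval $|y|\le y_0$ on which all this is defined. Put $a(y)=V(y,0)$, and let $K$ be the set of $\epsilon$ for which $a\equiv0$ on this interval. We make two observations, for a fixed $\epsilon$.

1) Let $a(y)\neq0$. The integral curves near $(y,0)$ are graphs over the $z$-axis with a nondegenerate extremum at $z=0$. The map $h$ fixes their vertices, so it preserves each curve and exchanges its two branches. Hence $h_y^2=\mathrm{id}$ near $z=0$.

2) Let $a\equiv0$ on a closed interval of positive length. Over it $\delta$ is smooth, and its flow conjugates the maps $h_y$ to each other. The flow therefore preserves their line of fixed points $z=0$, that is, $V=O(z^2)$.

If $\epsilon\notin K$, every $y$ either lies in the closure of $\{a\ne0\}$ or is joined to this closure by an interval on which $a=0$. By 1) and 2), $h_y^{-1}-h_y$ is then flat at $z=0$ for all $y$.

For arbitrary $\epsilon$, subtract from $h_y^{-1}-h_y$ the Borel sum of its Taylor series in $z$, and call the flat remainder $e$. Put $\sigma=h_y$ for $z\ge0$ and $\sigma=h_y+e$ for $z\le0$. This function is smooth in $(y,z,\epsilon)$. For $\epsilon\notin K$ it equals $h_y^{-1}$ on $z\le 0$, so it defines an involution preserving $\delta$. After the vertical change $z\mapsto(z-\sigma)/2$, the function $V$ is even in $z$ for $\epsilon\notin K$.

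For all $\epsilon$, write the even part of $V$ as $W(y,z^2/2)$ with $W$ smooth [Wh]. Let $c(y,\rho)$ be the first integral of $d\rho+W\,dy$ with $c(0,\rho)=\rho$. Make the vertical change given by $Z^2/2=c(y,z^2/2)-c(y,0)$. Now $V$ is independent of $z$ for $\epsilon\notin K$, while $V=O(z^2)$ for $\epsilon\in K$ by 2).

Thus $V-V|_{z=0}=z^2E$ for all $\epsilon$, with $E$ smooth. The rectification of $E$ changes nothing for $\epsilon\notin K$ and gives $V=0$ for $\epsilon\in K$. ∎

**Proof of Lemma 3.2.** Write $V=V_0(x)+zV_1(x)+z^2V_2(x)+z^3n(x,z)$, and denote derivatives in $z$ by primes. Substitute this in (2.2). As $U_y$ is affine, we find that
$$z^2\big[z\,\partial_xV_2+\partial_x(z^2n)-A(3n+zn')-B(z^2n)'\big]$$
is a polynomial of degree at most 2 in $z$. So the expression in brackets does not depend on $z$. Differentiating it twice, we obtain for $\psi=(z^2n)''$ the equation
$$\partial_x\psi=B\psi'+A(5n''+zn''').$$
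Direct differentiation verifies the identity
$$\psi\,(5n''+zn''')=J'-13n'^2-\tfrac12z^2n''^2,$$
where
$$J=8nn'+2znn''+5zn'^2+4z^2n'n''+\tfrac12z^3n''^2 .$$

Put $\ell=r-Mx$ and $I(x)=\int_{-\ell}^{\ell}\psi^2dz$, as long as $\ell\ge r/2$. The functions $(z^2n)'$ and $z^2n$ are the successive integrals of $\psi$ from $z=0$. Hence at $z=\pm\ell$ we have $|n|+|n'|\le C\sqrt I$ and $|n''|\le C(|\psi|+\sqrt I)$. Since $A\ge0$, it follows that
$$\frac{dI}{dx}\le C_1I+(C_1-M)\big(\psi(x,\ell)^2+\psi(x,-\ell)^2\big),$$
where $C_1>0$ depends only on $r$ and on bounds for $|A|$ and $|B|$.

Take $M=C_1$ and $T\le r/(2M)$. As $I(0)=0$, we get $I\equiv0$, so $n=0$ for $|z|\le\ell$. The expression in brackets now gives $\partial_xV_2=0$, so $V_2=0$. ∎

**Proof of Lemma 3.3.** We use Moser's path method. Put $a=m-Xu$, $m_t=a+tXu$ and $P_t=P^0/m_t$ for $0\le t\le 1$. Note that $m_t(0)=m(0)$, because $X(0)=0$.

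The field $X_t=X/m_t$ is the Hamiltonian field of $y$ for $P_t$. So $uX_t$ has divergence $X_tu$ on each 2-dimensional symplectic leaf, and
$$\mathcal L_{uX_t}P_t=-(X_tu)P_t=\partial_tP_t .$$
At the zeros of $P_t$ all three terms vanish. Thus the flow of $-uX_t$ gives an equivalence between $P^0/a$ and $P^0/m$. Finally, replace $x$ by $\int_0^xa\,dx$. In the new coordinates the 1-form of $P^0/a$ is $z\,dz+df+z\,dg$. ∎

## 4. $A^-$ singularities

Now $X$ is a family of saddles. We first need the standard step of the Sternberg–Chen theory ([St], [Ch], [Ro]). We include its proof because we use the last assertion.

**Lemma 4.1.** *Let $X_\lambda$ be a family of planar vector fields with a hyperbolic saddle at the origin. Let $b,r$ be smooth, with $r$ flat at the origin for all $\lambda$. Then $Xu+bu=r$ has a smooth solution which is flat at the origin, and which vanishes identically for each $\lambda$ for which $r$ does.*

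**Proof.** Let $\xi,\zeta$ be expanding and contracting linear coordinates for the linear part at $\lambda=0$. After a cutoff, $X$ is defined on the whole plane, is $C^1$-close to this linear field and equals it outside a disc. We also give $b,r$ compact support. An angular partition of unity gives $r=r_1+r_2$, with flat terms supported in $|\zeta|\le2|\xi|$ and $|\xi|\le2|\zeta|$ respectively.

Let $\phi_s$ be the flow, and put
$$u_1(p)=\int_0^\infty r_1(\phi_{-s}p)\exp\Big(-\int_0^sb(\phi_{-s'}p)\,ds'\Big)ds .$$
The first cone is forward invariant, and $|\xi|$ grows exponentially in it. So $|\phi_{-s}p|\le Ce^{-\gamma s}|p|$ on the support of the integrand, with $\gamma>0$. Derivatives of the flow grow at most exponentially. Hence each derivative of order $j$ of the integrand in $(p,\lambda)$ is $O(e^{(C_j-N\gamma)s}|p|^N)$ for every $N$.

Thus $u_1$ is smooth and flat, and $Xu_1+bu_1=r_1$. The term $r_2$ is treated by reversing time. ∎

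The proof allows an additional parameter $t\in[0,1]$ which does not affect the linear part.

**Lemma 4.2.** *Let $\omega=z\,dz+U(x,z,\lambda)\,dx$, with $U(0,0,\lambda)=0$ and $U_x(0)<0$.*

*a) There is a smooth family of diffeomorphisms of the plane, fixing the origin, after which $\omega\sim z\,dz+(A+zB)\,dx$. It is the identity for each $\lambda$ for which $U$ is already affine.*

*b) For every smooth $m$ there is a smooth $u$ such that $m-Xu$ does not depend on $z$.*

**Proof.** a) The formal step is as in [DZ1]. If $U$ is affine up to $x^nz^2s(z,\lambda)+O(x^{n+1})$, the substitution $z\mapsto z-x^{n+1}zs/(n+1)$ makes it affine up to $O(x^{n+1})$. Take the Borel sum in $x$ of the composition of these substitutions. We obtain $U=A+zB+r$ with $r$ flat on $x=0$. Where $U$ was affine, nothing has changed and $r=0$.

Put $U_t=A+zB+tr$, with corresponding $\omega_t$ and $X_t$. For a vector field $Y$ and $w=\omega_t(Y)$ we have
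$$(\mathcal L_Y\omega_t+r\,dx)(X_t)=X_tw+(\partial_zU_t)w+zr .$$
Choose a flat $w$ annihilating the right side, by Lemma 4.1. Take
$$Y=w\,(U_t\partial_x+z\partial_z)/(U_t^2+z^2).$$
This field is smooth and flat, since $(U_t,z)$ are coordinates. For the same reason, a smooth 1-form which vanishes on $X_t$ is a smooth multiple of $\omega_t$. So the flow of $Y$ conjugates the forms $\omega_t$ up to nonvanishing factors. It is the identity for those $\lambda$ for which $r\equiv0$.

b) Put $\Delta\varphi=(\varphi-\varphi|_{z=0})/z$. We must solve $u_x=\Delta(m+Uu_z)$. With $u|_{x=0}=0$, this equation determines a formal series in $x$. For its Borel sum $u$, the function $m-Xu$ is independent of $z$ up to a term flat on $x=0$. Lemma 4.1 removes this term. ∎

**Proof of Theorem 1.2.** Assume (F). We may write $\omega|_{z=0}=e\,df$ with $e(0)=1$ and $f(0)=0$. The quadratic form $z^2/2+j_0^2f$ is indefinite of rank 2. By the Morse lemma with parameters, we may take $f=k(y)-x^2/2$. The substitution $z\mapsto\sqrt e\,z$ then gives
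$$U(x,y,0)=-x,\qquad V(x,y,0)=k'(y).$$
Fix an interval $|y|\le y_0$, and let $K$ be the set of $\epsilon$ for which $k'\equiv0$ on it. By (2.2), $V=O(z^2)$ wherever $k'=0$.

Steps 1 and 2 below are smooth in all the parameters and normalize $\omega$ for $\epsilon\notin K$. Step 3 deals with $\epsilon\in K$.

*Step 1: a vertical change gives $U=-x$ for $\epsilon\notin K$.*

Write $X=X^0-zW\partial_z$, where $X^0=z\partial_x+x\partial_z$. Call $(y,\epsilon)$ *good* if $X$ has, at $x=z=0$, a formal first integral $\hat c$ with $\hat c(x,0)=-x^2/2$. The terms of degrees 1 and 2 in $X\hat c=0$ then give $W(0,y,0)=0$ and
$$\hat c=(z^2-x^2)/2+\sum_{n\ge3}c_n,$$
where $c_n$ is homogeneous of degree $n$ and divisible by $z$. The terms of degree $n$ express $X^0c_n$ through the preceding $c_j$ and the Taylor coefficients of $W$.

The kernel of $X^0$ consists of the series in $z^2-x^2$, so $X^0$ is injective on multiples of $z$. Fix a linear left inverse in each degree. The resulting recursion defines a series $\hat c$ of the above form, with smooth coefficients, for all $(y,\epsilon)$. A point is good exactly when $X\hat c=0$. In particular the set of good points is closed.

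If $k'(y)\ne0$, the foliation is regular at $(0,y,0)$ and transversal to $z=0$. So $f$ extends to a local first integral, and $(y,\epsilon)$ is good. Over a closed interval where $k'=0$, the field $\partial_y-(V/z)\partial_z$ is smooth. Its flow preserves the foliation, the function $x$ and the plane $z=0$, so it carries good points to good points. As in Lemma 3.1, we conclude that all points with $\epsilon\notin K$ are good.

Let $c^0$ be the Borel sum of $\hat c$. Write $Xc^0$ as the Borel sum of $X\hat c$ plus a flat term $r$. Solve $Xu=r$ by Lemma 4.1, and put $c=c^0-u$. Then $Xc=0$ for $\epsilon\notin K$.

For all parameters, $c$ is a Morse function of $(x,z)$, and $c(x,0)+x^2/2$ is flat at $x=0$. The set $\{c<0\}$ consists of two sectors, each containing a half of the $x$-axis. On each sector add to $c$ the flat function of $c$ which makes $c(x,0)=-x^2/2$. The result is smooth, and is still a first integral for $\epsilon\notin K$.

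Define a vertical change by $Z^2/2=c-c(x,0)-zc_z(x,0)$. For $\epsilon\notin K$, the equation $Xc=0$ gives $c_z(x,0)=0$. So $c=(Z^2-x^2)/2$, and the new $U$ is $-x$.

*Step 2: a vertical change makes $U$ and $V$ affine for $\epsilon\notin K$.*

For such $\epsilon$ we still have $V(x,y,0)=k'$, and (2.2) says that $X^0V=0$. So, in a small cube, $V$ is constant on the branches of the hyperbolas $z^2-x^2=\mathrm{const}$. It follows that $V=k'$ for $|z|\le|x|$, and that $V$ is even in $x$.

Thus $(V-k')/z^2$ is smooth for all $\epsilon$. By [Wh], its even part in $x$ can be written as $E(f(x,y),y,z)$ with $E$ smooth. For $\epsilon\notin K$, the form $\omega$ is the pull-back under $s=f(x,y)$ of
$$\vartheta=z\,dz+ds+z^2E(s,y,z)\,dy .$$
Therefore $\vartheta$ is integrable in the region $s\le k(y)$ for these $\epsilon$.

The rectification of $E$ turns $\vartheta$ into $z\,dz+\tilde U\,ds$ with $\tilde U(0)=1$. Put $s=t-s_0$. Apply the one-sided version of Proposition 2.1 a) in the variable $t\ge0$, with parameters $(y,\epsilon,s_0)$. The coefficient of $dt$ becomes affine, and the coefficient of $dy$ still vanishes at $t=0$.

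Lemma 3.2 provides a number $T$ independent of $s_0$. Fix a small $s_0\in(0,T/2)$, and restrict to $|k(y)|<s_0$. For $\epsilon\notin K$, the coefficient of $dy$ is then affine in the region $-s_0\le s\le k(y)$. Pulling back these vertical changes by $s=f(x,y)$ completes the step.

*Step 3: the parameters $\epsilon\in K$.*

For $\epsilon\notin K$, the coefficients $U,V$ are affine and $\omega|_{z=0}\sim df$. By (2.2) this implies $(U\,dx+V\,dy)\wedge df=0$, that is, $xV+k'U=0$. Consequently the smooth function
$$V+k'\,(U-U|_{x=0})/x$$
vanishes for $\epsilon\notin K$. For $\epsilon\in K$ it equals $V=O(z^2)$. Write it as $z^2E$ and apply the rectification of $E$.

Nothing changes for $\epsilon\notin K$. For $\epsilon\in K$ we get $V=0$, and then $U_y=0$ by (2.2). Now apply, independently of $y$, the diffeomorphism which Lemma 4.2 a) gives for $z\,dz+U(x,0,z)\,dx$. It is the identity for $\epsilon\notin K$, and it normalizes $\omega$ for $\epsilon\in K$.

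So $P=P^0/m$ with $P^0$ of the form (1.2). Lemmas 4.2 b) and 3.3 show that $P$ is reducible.

*Isolated singular points.* It remains to verify (F) for an individual structure with an isolated singular point. Prepare $\omega$ with $U_x(0)<0$, and change $x$ so that $U(x,y,0)=-x$.

For $y\ne0$ the foliation is regular at $(0,y,0)$. So $X$ has there a first integral with quadratic part $\rho=(z^2-x^2)/2$. Subtracting from its Taylor series a power series in itself, we may assume that the terms $c_n$, $n\geq 3$, lie in the image of $X^0$, which is a complement to the kernel.

Use this complement, instead of the multiples of $z$, in the recursion of Step 1. By continuity we get a formal first integral for $y=0$ too, and Lemma 4.1 gives a smooth one. By the Morse lemma we may then assume that
$$\omega=d\rho+V\,dy,\qquad X^0V=0 .$$

The function $a(y)=V(0,y,0)$ has no zeros for $y\neq0$. Interchanging $x$ and $z$, and replacing $\omega$ by $-\omega$, reverses its sign. So we may assume that $a\ge0$ or that $ya\ge0$. Take a small $y_*<0$ in the first case, and $y_*=0$ in the second.

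The Taylor series of $V$ along the $y$-axis is a series in $\rho$. Hence the functions $V_\pm(\rho,y)=V(\pm\sqrt{-2\rho},y,0)$ are smooth for $\rho\le0$ and have the same jets on $\rho=0$. Extend them to $\rho>0$ by a common function. Let $c_\pm$ be the first integrals of $d\rho+V_\pm dy$ which equal $\rho$ on $y=y_*$.

Because of the sign of $a$, an integral curve starting near the origin in $\rho\ge0$ stays in $\rho\ge0$ until it reaches $y=y_*$. So $c_+=c_-$ for $\rho\ge0$. The function $f$ equal to $c_\pm(-x^2/2,y)$ for $\pm x\ge0$ is therefore smooth, and $df\sim\omega|_{z=0}$. ∎

## 5. Nonreducible $A^-$ and $N$ singularities

### 5.1. Proof of Theorem 1.3 a)

We place the spiralling leaves of Weinstein's example [We] near a sequence of $sl(2)$ points. Let
$$F=z^2/2-\beta(y)x^2/2+k(y),\qquad k=e^{-1/y^2}\sin(1/y),$$
where $\beta=1$ for type $A^-$ and $\beta=y^2$ for type $N$. Choose nondegenerate critical points $y_n\to0$ of $k$, with distinct nonzero values $k_n$, including infinitely many maxima and infinitely many minima. Put $p_n=(0,y_n,0)$.

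If $y_n$ is a maximum, let $\ell_n$ be the line through $p_n$ parallel to the $z$-axis, and let $I_n=(k_n-\delta_n,k_n)$. If $y_n$ is a minimum, take $\ell_n$ parallel to the $x$-axis, and $I_n=(k_n,k_n+\delta_n)$. Choose $\delta_n$ so that the closures of the $I_n$ are disjoint and miss $0$.

Let $\theta_n$ be the angle around $\ell_n$. Let $\varphi_n\ge0$ be a smooth function on $\mathbb R$, positive exactly on $I_n$. Since $F(\ell_n)$ misses $I_n$, the function $\varphi_n(F)$ is flat on $\ell_n$, and $\varphi_n(F)\,d\theta_n$ is smooth. If the $\varphi_n$ are small enough, then
$$\omega=dF+\sum_n\varphi_n(F)\,d\theta_n$$
is smooth, and $\omega-dF$ is flat at the origin and at each $p_n$. The form is integrable, because the supports of the $\varphi_n$ are disjoint.

Suppose that (F) holds in coordinates $(x',y',z')$. Put $S=\{z'=0\}$ and $\xi=\partial/\partial z'$, so that $\omega(\xi)=ez'$ with $e(0)\ne0$. For large $n$ we have $p_n\in S$, and the Hessian $H_n$ of $F$ at $p_n$ satisfies $H_n(\xi,\cdot)=e\,dz'$. So $T_{p_n}S$ is $H_n$-orthogonal to $\xi$, and $H_n(\xi,\xi)$ has the sign of $e(0)$.

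If $e(0)>0$, choose a maximum $y_n$; then $H_n$ has exactly one positive square. If $e(0)<0$, choose a minimum; then it has exactly one negative square. In both cases $H_n$ is definite on $T_{p_n}S$, with sign opposite to its sign on $\ell_n$. Hence $\ell_n$ is transversal to $S$, and $F$ maps a punctured neighbourhood of $p_n$ in $S$ into $I_n$. Moreover, the function $f$ of condition (F) has a nondegenerate extremum at $p_n$.

A small level curve $\gamma$ of $f$ winds once around $\ell_n$, and $\omega$ vanishes on it. This gives the contradiction
$$0=\int_\gamma\frac{dF}{\varphi_n(F)}=-\int_\gamma d\theta_n=\pm2\pi .$$

For the generic unfolding take $\beta=1$ and $k=y^3/3-\epsilon y$. For $\epsilon$ near $1/n$, form the two terms $\varphi(F)\,d\theta$ belonging to the critical points $y=\pm\sqrt\epsilon$, depending smoothly on $\epsilon$. Multiply them by small bump functions of $\epsilon$, positive at $1/n$ and with disjoint supports, and add them to $dF$. The perturbation is flat on $\epsilon=0$, and the same argument applies at $\epsilon=1/n$. ∎

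### 5.2. Proof of Theorem 1.3 b)

We start with
$$\omega=z\,dz+U\,dx,\qquad U=x^3-\epsilon x+3xz .$$
For $\epsilon=\alpha^2$, $\alpha>0$, put $w=z+x^2$. The field $X$ becomes $\dot x=w-x^2$, $\dot w=x(\epsilon-w)$. The triangle $\alpha|x|<w<\epsilon$ lies in $z>0$ and is filled by the trajectories
$$w^2-\epsilon x^2=c\,(w-\epsilon)^2,\qquad c>0 .$$
They join the two nondegenerate singular points $(x,z)=(\pm\alpha,0)$. Each is the graph of a function $w(x)$ which is smooth on $[-\alpha,\alpha]$, and implicit differentiation gives
$$|w'|\le\alpha,\qquad w'(\pm\alpha)=\pm\alpha,\qquad w''(\pm\alpha)=c .$$

For $\epsilon$ near $1/n$, add to $U$ a nonnegative bump function supported inside the triangle and nonzero for $\epsilon=1/n$. Take the bumps so small that the family stays smooth and the slopes $dz/dx$ of the trajectories in the triangle are at most $4\alpha$ in absolute value. The new form does not involve $y$, so it is integrable and satisfies (F). It is of type $N$.

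For $\epsilon=1/n$, the trajectory which leaves the left vertex with $w''=c$ reaches the right vertex with $w''=\tau(c)$. Here $\tau$ is a diffeomorphism of $(0,\infty)$ which is the identity for large $c$, but not everywhere. We show that reducibility would make $\tau$ analytic for large $n$, which is impossible.

Suppose that $\omega\sim z'dz'+df+z'dg$ in coordinates $(x',y',z')$. At the origin $dz'$ is proportional to $dz$, so we may assume that $\partial_yy'\neq0$. On the surface $y'=0$ both $(x,z)$ and $(x',z')$ are coordinates, $\partial x'/\partial x\ne0$ at the origin, and
$$\omega\sim z'dz'+\big(A(x')+z'B(x')\big)dx' .$$

For large $n$ our trajectories have small slopes. They are therefore graphs $z'=p_c(x')$ of smooth functions on a common interval $[x_1,x_2]$, and $p_c\,(p_c'+B)=-A$. A zero of $p_c$ is a singular point, so $p_c$ vanishes exactly at the ends. The singular points are nondegenerate, so $A'(x_i)\neq 0$ and $p_c'(x_i)\ne0$.

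The trajectories have a common tangent at each end. Hence $p_c''(x_1)$ is a nonconstant affine function of $c$, and $p_c''(x_2)$ is a nonconstant affine function of $\tau(c)$.

Put $p=p_1$ and $\varphi=(p_c-p)/p^2$. This function is smooth on $[x_1,x_2]$, and
$$(1+p\varphi)\,\varphi'=\varphi\,(G-2p'\varphi),\qquad G=(A-2pp')/p^2 .$$
For $c\ne1$, the function $\varphi$ has no zeros on the closed interval. So the equation itself shows that $G$ is smooth there. Also $1+p\varphi=p_c/p$ has no zeros.

We have obtained a regular differential equation which is analytic in the unknown $\varphi$. Hence $\varphi(x_2)$ depends analytically on $\varphi(x_1)$, and $\tau$ is analytic. ∎

## 6. Proof of Propositions 2.1 and 2.2

Let $\mathbb H$ be the upper half-plane, with coordinate $w$, and put $\eta=\operatorname{Im}w$. We consider smooth complex functions of $(t,w,\lambda)\in[0,T]\times\mathbb H\times\Lambda$, where $\Lambda$ is a closed ball.

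Such a function is *moderate* if, for bounded $w$, each of its derivatives (including the function itself) is $O(\eta^{-N})$ for some $N$. It is *negligible* if it has bounded support and each derivative is $O(\eta^N)$ for every $N$.

**Lemma 6.1.** *Let $v,b$ be moderate and $a,c$ negligible. Suppose that there are a continuous function $\kappa\ge0$ and a constant $C$ such that*
$$\operatorname{Im}v\ge(\kappa-C)\eta,\qquad |v_w|+|v_{\bar w}|+|\operatorname{Re}b|\le C(1+\kappa), \tag{6.1}$$
*and that $|v|\le C|w|$ for $|w|\ge1$. Put $D=\partial_t+v\partial_w+\bar v\partial_{\bar w}$. Then, after decreasing $T$, the problem*
$$D\mu=a+b\mu+c\mu^2,\qquad \mu|_{t=0}=0$$
*has a negligible solution with $|\mu|\le1/2$.*

We first deduce the propositions, using two standard tools.

*Extension.* A germ of a smooth real function $R(x,z,\lambda)$ extends smoothly to $z\in\mathbb C$, with compact support, so that $R(\bar z)=\overline{R(z)}$ and $R_{\bar z}$ is flat on $\mathbb R\cup i\mathbb R$.

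Indeed, after a cutoff, let $R_1(s+it)$ be the Borel sum of $\sum\partial_z^nR(s)(it)^n/n!$. Extend $R_1|_{i\mathbb R}$ from the imaginary axis in the same way, obtaining $R_2$. The difference $R_2-R_1$ is flat at $z=0$. So the two functions can be glued by an angular partition of unity, and the result can be symmetrized.

*The Beltrami equation* ([AB], [EE]). Let $\mu$ be a smooth function of $z\in\mathbb C$ and of parameters, vanishing outside a fixed disc, with $|\mu|\le1/2$. There is a unique diffeomorphism $Z$ of $\mathbb C$ with
$$Z_{\bar z}=\mu Z_z,\qquad Z(0)=0,\qquad Z=z+O(1)\ \text{ at infinity}. \tag{6.2}$$
It is jointly smooth in $z$ and the parameters. The last assertion can be read from the formula $Z_{\bar z}=(1-\mu\mathcal S)^{-1}\mu$, where $\mathcal S$ is the Beurling transform. Indeed, $\mu\mathcal S$ is a contraction of each Sobolev space $H^k$ in the norm $\sum_{j\le k}\delta^j\|\nabla^j\cdot\|_{L^2}$, for small $\delta$.

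**Proof of Proposition 2.1.** Extend $R$ as above. For $z\neq0$ put
$$v=-U/z=-A/z-B-zR,\qquad D=\partial_x+v\partial_z+\bar v\partial_{\bar z}.$$
For $L=\partial_{\bar z}-\mu\partial_z$ we have $[D,L]=-(D\mu+Lv)\partial_z-(L\bar v)\partial_{\bar z}$. This is a multiple of $L$ if and only if
$$D\mu=-v_{\bar z}+(v_z-\overline{v_z})\mu+\overline{v_{\bar z}}\,\mu^2 . \tag{6.3}$$
The middle coefficient is purely imaginary. The function $v_{\bar z}=-zR_{\bar z}$ has compact support and is flat on both axes. We construct a negligible solution of (6.3) on $\operatorname{Im}z>0$ with $|\mu|\le1/2$.

In case a), for $x\ge0$, take $t=x$, $w=z$ and $\kappa=A/|z|^2$. Then $\operatorname{Im}(-A/z)=\kappa\operatorname{Im}z$. Also $\operatorname{Im}(zR)=O(\operatorname{Im}z)$, because $zR$ is real on the real axis. So (6.1) holds and Lemma 6.1 applies.

For $x\le0$ take $t=-x$ and $\kappa=|A|/|z|^2$. Both solutions vanish at $x=0$, and (6.3) determines all their derivatives there. So they fit together smoothly.

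In case b) we may assume $B<0$, reversing $x$ if necessary. Multiply $R$ by $\chi(z/r)$, where $\chi$ is an extension of the germ $1$ as above. This does not change the real germ of $R$, and the gradient of $z^2R$ in $z$ becomes $O(r)$. For small $r$ there is then a constant $\beta>0$ such that
$$\operatorname{Im}(-2U)\ge\beta\operatorname{Im}z\qquad\text{for }\operatorname{Im}z>0 .$$

In the first quadrant use the variables $w=z^2$, $t=x_0+x$. In the second quadrant use $w=-z^2$, $t=x_0-x$. In both cases $w$ ranges over $\mathbb H$, and $dw/dt=-2U$ along the trajectories of $D$. We have $\eta\le2|z|\operatorname{Im}z$, and the first derivatives of $U$ in $w,\bar w$ are $O(1/|z|)$. So (6.1) holds for the velocity $-2U$, with $\kappa=\beta/(2|z|)$.

If $d$ is the distance from $z$ to the boundary of the quadrant, then $2d^2\le\eta\le2|z|d$. It follows that the velocity and the coefficients of (6.3) are moderate as functions of $w$. It also follows that a function with bounded support is negligible in $w$ exactly when it is flat in $z$ on the boundary of the quadrant.

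Apply Lemma 6.1 in each quadrant, with $x_0$ among the parameters, and then fix a small $x_0\in(0,T/2)$. Both solutions are defined for $|x|\le x_0$ and are flat on the imaginary axis. So they fit together.

In both cases extend $\mu$ by $\mu(\bar z)=\overline{\mu(z)}$ and by zero on the real axis. It is smooth on $\mathbb C$, has compact support, and satisfies (6.3) for $z\ne0$. Let $Z$ solve (6.2). By uniqueness, $Z$ is real on the real axis, so it defines a vertical change. In case a), $Z=z$ for $x=0$.

Since $LZ=0$ and $[D,L]$ is a multiple of $L$, we have $L(DZ)=0$. Thus, for fixed $(x,\lambda)$, the function $DZ$ is holomorphic in $Z\neq0$. It is $O(1/|Z|)$ at $0$ and bounded at infinity. By Liouville's theorem,
$$DZ=-\tilde A(x,\lambda)/Z-\tilde B(x,\lambda).$$
The coefficients are real and smooth, because $Z\cdot DZ$ is real and smooth on the real axis. There $D=\partial_x-(U/z)\partial_z$, and we obtain
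$$Z\,dZ+(\tilde A+Z\tilde B)\,dx=(ZZ_z/z)\,\omega .$$
The factor $ZZ_z/z$ is smooth and does not vanish. ∎

**Proof of Proposition 2.2.** Write $m=m|_{z=0}+zR$ and extend $R$. Take $v=-A/z-B$ and the corresponding $D$. As in case a) above, Lemma 6.1 and reflection give a smooth, compactly supported solution of
$$D\nu=R_{\bar z}-\overline{v_z}\,\nu .$$
Here we use that $|v_z|=\kappa$.

Let $u$ be the convolution of $\nu$ with $1/(\pi z)$, so that $u_{\bar z}=\nu$. Then $Du-R$ is holomorphic for $z\ne0$. It is $O(1/|z|)$ both at $0$ and at infinity, so it equals $\alpha(x,\lambda)/z$. On the real axis this says that $Xu=zR+\alpha$. The real part of $u$ is the required function. ∎

**Proof of Lemma 6.1.** Along a trajectory of $D$ we have $(\log\eta)'\ge\kappa-C$. Hence, for $s\le t$,
$$1\le\exp\int_s^t\kappa\le C_1\frac{\eta(t)}{\eta(s)} . \tag{6.4}$$
By the growth condition on $v$, trajectories which meet a given bounded set remain in a fixed bounded set. By (6.4) they continue forward up to time $T$. Backward, a trajectory either reaches $t=0$ or has $\eta\to0$.

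Replace $a$ by $a_\delta=\chi(\eta/\delta)a$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. These functions are negligible uniformly in $\delta$. On each trajectory solve the equation with zero initial value, prescribed either at $t=0$ or on the initial piece where $\eta<\delta/C_1$. As long as it stays bounded, the resulting function $\mu_\delta$ is smooth. It vanishes for $\eta<\delta/C_1$ and outside a fixed bounded set.

The basic estimate is as follows. Suppose that a vector function $\varphi$ vanishes at the start of a trajectory and satisfies along it
$$|\varphi|'\le p(1+\kappa)|\varphi|+M\eta^N,\qquad N\ge p .$$
Gronwall's inequality and (6.4) give
$$|\varphi(t)|\le C_pM\int\Big(\frac{\eta(t)}{\eta(s)}\Big)^p\eta(s)^N\,ds\le C_{p,N}\,M\,t\,\eta(t)^N . \tag{6.5}$$
As long as $|\mu_\delta|\le1$, this applies to $\varphi=\mu_\delta$. So there is $T>0$, independent of $\delta$, such that $\mu_\delta$ exists on $[0,T]$ and $|\mu_\delta|\le1/2$. Moreover $\mu_\delta=O(\eta^N)$ for all $N$, uniformly in $\delta$.

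Now let $\varphi$ be the vector of all derivatives of $\mu_\delta$ of order $i$ in $\lambda$ and of order $j$ in $(w,\bar w)$. We use induction on $(i,j)$ in lexicographic order. Differentiation of the equation gives
$$D\varphi=(b+2c\mu_\delta)\varphi+Q\varphi+\Phi .$$
Here $Q$ is a matrix linear in $v_w,v_{\bar w}$ and their conjugates. Each term of $\Phi$ is either a derivative of $a_\delta$, or a moderate function times a nonempty product of derivatives of $\mu_\delta$ which come earlier in the order. So $\Phi=O(\eta^N)$ for every $N$.

Only the real part of the scalar $b$ affects $|\varphi|'$. Hence (6.1) and (6.5) give $\varphi=O(\eta^N)$ for every $N$, uniformly in $\delta$. The derivatives involving $t$ are then estimated from the equation. By the Arzelà–Ascoli theorem, a sequence $\mu_\delta$ with $\delta\to0$ converges to a negligible solution. ∎

## 7. Appendix. Integrable 1-forms and vector fields on a plane

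Every integrable 1-form on $\mathbb R^3$ is the form of a Poisson structure, and the arguments of section 5 use $\omega$ only up to a factor. So our results give the following smooth counterpart of [DZ1, Theorem 6.1].

**Theorem 7.1.** *Let $\omega_\epsilon$ be a smooth family of integrable 1-forms on $\mathbb R^3$ with $\omega_0(0)=0$. Assume that $j^1_0\omega_0$ is not linearly equivalent to a multiple of $x\,dy-y\,dx$, of $d(xz)$, or of $z\,dz$. Then in suitable smooth coordinates*
$$\omega_\epsilon\sim z\,dz+df_\epsilon(x,y)+z\,dg_\epsilon(x,y),\qquad df_\epsilon\wedge dg_\epsilon=0 .$$
*For the linear part $d(xz)$ the conclusion holds if and only if (F) does. For both $d(xz)$ and $z\,dz$ it can fail.*

We also obtain a smooth orbital version of the Liénard normal form of [Lo] and [Hu].

**Theorem 7.2.** *Let $v_\epsilon$ be a smooth family of vector fields on a plane with $v_0(0)=0$. If the linear part of $v_0$ is neither scalar nor nilpotent, the family is $C^\infty$ orbitally equivalent to*
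$$z\,\partial_x-\big(A_\epsilon(x)+zB_\epsilon(x)\big)\partial_z .$$
*For a nonzero nilpotent linear part this can fail, even if the singular point of $v_0$ is algebraically isolated.*

**Proof.** As in section 2.2, the family is orbitally equivalent to $z\partial_x-U\partial_z$. If the trace is nonzero, apply Proposition 2.1 b). Otherwise $U_x(0)\neq0$, and a shift of $x$ gives $U(0,0,\epsilon)=0$. Then apply Proposition 2.1 a) if $U_x(0)>0$, and Lemma 4.2 a) if $U_x(0)<0$. The family of section 5.2 proves the last assertion. ∎
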